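\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\nnu}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\title[Stochastic Ginzburg-Landau vortices]{Stochastic Ginzburg-Landau Vortices by Averaging over Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
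We give a short proof of the theorem of Chugreeva and Melcher on the parabolic Ginzburg-Landau equation with transport noise: the Jacobians of the solutions are tight, and each limit is almost surely $\pi$ times a finite integer combination of delta measures, dominated by the limiting energy. The proof imports no result of Ginzburg-Landau theory. The Jerrard-Soner theorem, and with it the vortex ball construction, is replaced by Plancherel's identity applied to the circulation of the current around all discs.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $D\subset\R^2$ be a smooth bounded domain, $\F$ a vector field with compact support in $D$, and $B_t$ a real Brownian motion. For $\eps\in(0,1)$, we study complex-valued solutions of the Stratonovich equation
\begin{equation}\label{SGL}
du_\eps=\log(1/\eps)\big(\Delta u_\eps+\eps^{-2}(1-|u_\eps|^2)u_\eps\big)\,dt+(\F\cdot\nabla)u_\eps\circ dB_t
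\end{equation}
on a time interval $[0,T]$, under Dirichlet or zero Neumann boundary conditions. The drift decreases the Ginzburg-Landau energy
\[
E_\eps(u):=\int_D e_\eps(u)\,dx,\qquad e_\eps(u):=\frac12|\nabla u|^2+\frac1{4\eps^2}(1-|u|^2)^2 .
\]
A vortex of degree one costs about $\pi\log(1/\eps)$. Accordingly, the initial data are deterministic and satisfy
\begin{equation}\label{initial}
E_\eps(u_\eps^0)\leqslant C_0\log(1/\eps)\qquad\text{for all }\eps\in(0,1).
\end{equation}
The vortices are detected by the Jacobian, which we compare with the rescaled energy density:
\[
J(u):=\det\nabla u,\qquad \mu_\eps(u):=\frac{e_\eps(u)}{\log(1/\eps)},\qquad \cE_\eps(u):=\int_D\mu_\eps(u)\,dx .
\]

Chugreeva and Melcher \cite{CM} constructed strong solutions of \eqref{SGL} and described their vortices in the limit $\eps\to0$. We reprove this description, which is contained in Theorems~1.2 and~1.3 of \cite{CM}. Their existence theorem is a separate matter that we neither use nor reprove: below, $(u_\eps)$ is any family of strong solutions, in the sense recalled in Section~\ref{sec:solution}, that satisfies \eqref{initial}.

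\begin{theorem}\label{tightness}
Let $t\in[0,T]$ and $\alpha\in(0,1]$. Then both $(J(u_\eps(t)))_{\eps\in(0,1)}$ and $(\mu_\eps(u_\eps(t)))_{\eps\in(0,1)}$ are tight in the norm topology of $(C_0^{0,\alpha}(D))^*$.
\end{theorem}

As in \cite{CM}, limits are taken in the separable space $W^{-1,q}(D)$, where $q=2/(1+\alpha)$ and $\alpha\in(0,1)$. The space $(C_0^{0,\alpha}(D))^*$ maps continuously into it. Thus, by Theorem~\ref{tightness} and Prokhorov's theorem, any sequence $\eps_n\to0$ has a subsequence to which the main result applies.

\begin{theorem}\label{structure}
Let $t\in[0,T]$, $1<q<2$ and $\eps_n\to0$. Suppose that the pairs $(J(u_{\eps_n}(t)),\mu_{\eps_n}(u_{\eps_n}(t)))$ converge in law on $W^{-1,q}\times W^{-1,q}$ to a pair $(\tilde J,\tilde\mu)$, defined on some probability space $(\tilde\Omega,\tilde{\mathfrak F},\tilde\pP)$. Then the following holds.
\begin{enumerate}
\item[(i)] Almost surely, $\tilde J=\pi\sum_{k=1}^N d_k\delta_{a_k}$, with a finite $N\geqslant0$, integers $d_k$, and distinct points $a_k\in D$.
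\item[(ii)] Almost surely, $\tilde\mu$ is a finite nonnegative measure on $D$ and $|\tilde J|\leqslant\tilde\mu$. In other words, $\tilde J\ll\tilde\mu$ and $|d\tilde J/d\tilde\mu|\leqslant1$ holds $\tilde\mu$-almost everywhere.
\item[(iii)] There is a constant $K$, depending only on $\|\F\|_{C^2}$, such that
\[
\tilde\E\Big[\pi\sum_{k=1}^N|d_k|\Big]\leqslant\tilde\E[\tilde\mu(D)]\leqslant\liminf_{n\to\infty}\E[\cE_{\eps_n}(u_{\eps_n}(t))]\leqslant C_0e^{Kt}.
\]
\end{enumerate}
\end{theorem}

In \cite{CM}, the pair $(\tilde J,\tilde\mu)$ is the almost sure limit of a Skorokhod representation. This is a special case of Theorem~\ref{structure}; see Remark~\ref{rem:Skorokhod}.

The proof in \cite{CM} has three ingredients. The first is an explicit It\^o equation for the energy, obtained by a long series of integrations by parts modeled on the work of R\"oger and Weber \cite{RW} on the Allen-Cahn equation. The second is the deterministic theory of Jerrard and Soner \cite{JS}, which is quoted there and supplies the compactness, the quantization and the bound $|\tilde J|\leqslant\tilde\mu$. The third is a Skorokhod representation of the solutions along with their Jacobians, which allows one to apply \cite{JS} along a random subsequence. We simplify each of the three.

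The main change concerns the second ingredient. The proofs of the Jerrard-Soner theorem known to us rest on the lower bounds of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}, which are obtained by growing and merging balls around the vortices. This includes the later treatments in \cite{ABO,SS} and the short one of Alicandro and Ponsiglione \cite{AP}. We never locate the vortices. Instead, let $\gamma_r(x)$ be $1/\pi$ times the integral of $J(u)$ over the disc with center $x$ and radius $r$. Plancherel's identity gives, up to small errors,
\[
\iint\gamma_r(x)^2\,dx\,\frac{dr}{r^3}\leqslant E_\eps(u).
\]
For $r\gg\eps$, the number $\gamma_r(x)$ is typically close to an integer, so the square can be replaced by $|\gamma_r(x)|$. Now $\gamma_r/r^2$ is a mollification of $J(u)$, and the radii between $\eps$ and $1$ have mass $\log(1/\eps)$ for the measure $dr/r$. Hence the mollified Jacobian is on average bounded in $L^1$ by $\cE_\eps(u)$, with the sharp constant. Section~\ref{sec:jacobian} makes this precise.

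Several ideas in this argument have a history. Writing a Coulomb energy as a superposition of squared charges of balls is due to Fefferman and de la Llave \cite{FdL}; see also Hainzl and Seiringer \cite{HS}. Our Lemma~\ref{Plancherel} is a planar version. A decomposition of a logarithmic energy into scales was used for dislocations by Conti, Garroni and M\"uller \cite{CGM}. The inequality $d^2\geqslant|d|$ for integers and the estimates on a single circle are standard parts of the ball construction \cite{Jerrard,Sandier}, and level sets of the test function already appear in \cite{JS}. We are not aware of earlier work that combines these ideas into a proof of the Jacobian estimate.

For the first ingredient, we use that the It\^o correction to the energy is a second inner variation. R\"oger and Weber \cite{RW} point out this connection after their computation. We start from it, and bound the inner variation by the usual change of variables (cf.\ Le \cite{Le}) without computing it. The third ingredient is not needed at all. Our deterministic estimates involve only $J(u)$ and $\mu_\eps(u)$, and their errors are linear in the energy. They therefore pass to limits in law as soon as the expected value of $\cE_\eps$ is bounded.

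\section{Preliminaries}

\subsection{Notation}
We identify $\C$ with $\R^2$ and write $(\cdot,\cdot)$ for the real scalar product. We abbreviate
\[
L:=\log(1/\eps),\qquad X:=\F\cdot\nabla,\qquad f_\eps(u):=\Delta u+\eps^{-2}(1-|u|^2)u .
\]
The open disc $B(x,r)$ has boundary $S(x,r)$, with counterclockwise unit tangent $\tau$. The indicator function of $B(0,r)$ is $\one_r$. For an open set $U$, we put $U_r:=\{x:\overline{B(x,r)}\subset U\}$.

The space $C_0^{0,\alpha}$ consists of the real $\alpha$-H\"older functions on $\overline D$ that vanish on $\partial D$, with the norm $\|\phi\|_{C^{0,\alpha}}=\|\phi\|_\infty+[\phi]_\alpha$. Extending such a function by zero to $\R^2$ does not change $[\phi]_\alpha$. We write $W^{-1,q}$ for the dual of $W_0^{1,p}(D)$, where $1/p+1/q=1$. For $q=2/(1+\alpha)\in(1,2)$, Morrey's embedding gives $W^{1,p}_0\subset C_0^{0,\alpha}$, so finite measures on $D$ are elements of $W^{-1,q}$. The maps $J$ and $\mu_\eps$ are continuous from $H^1$ to $L^1$; this settles the measurability of $J(u_\eps(t))$ and $\mu_\eps(u_\eps(t))$.

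\subsection{Solutions}\label{sec:solution}
As in \cite{CM}, we take $\F\in C_c^{3,\sigma}(D;\R^2)$ for some $\sigma>0$. The boundary condition is either $u_\eps=g$ on $\partial D$, with $g$ independent of time, or $\partial_\nnu u_\eps=0$ on $\partial D$. A \emph{strong solution} is an adapted process with continuous paths in $C^{3,\beta}(\overline D)$, for some $\beta>0$, that satisfies the boundary condition and the integrated form of \eqref{SGL} at each $x\in D$. In It\^o form, the equation reads
\begin{equation}\label{Ito}
du_\eps=\big(Lf_\eps(u_\eps)+\tfrac12X^2u_\eps\big)\,dt+Xu_\eps\,dB_t,\qquad u_\eps(0)=u_\eps^0 .
\end{equation}
The drift is continuous in time with values in $C^1(\overline D)$, and the diffusion with values in $C^2(\overline D)$. So \eqref{Ito} holds in $H^1$. The further assumptions made in \cite{CM}, such as $|u_\eps^0|\leqslant1$, play no role here.

We use It\^o's formula in the following form (\cite{DZ}, Theorem~4.17). Let $dY=b\,dt+c\,dB_t$ in a separable Hilbert space $H$, with $b$ and $c$ continuous and adapted. If $G\in C^2(H)$ and its first two derivatives are uniformly continuous on bounded sets, then
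\[
dG(Y)=\big(DG(Y)\langle b\rangle+\tfrac12D^2G(Y)\langle c,c\rangle\big)\,dt+DG(Y)\langle c\rangle\,dB_t .
\]
This applies to $G=E_\eps$, which is a continuous polynomial on $H^1\subset L^4$.

\section{Growth of the Ginzburg-Landau energy}\label{sec:energy}

The following estimate is all that we need from the equation.

\begin{proposition}\label{energy}
There is a constant $K$, depending only on $\|\F\|_{C^2}$, such that
\begin{equation}\label{moment}
\E[\cE_\eps(u_\eps(t))]\leqslant C_0e^{Kt}\qquad\text{for all }t\in[0,T]\text{ and }\eps\in(0,1).
\end{equation}
\end{proposition}

\begin{proof}
We write $u=u_\eps$ and $f=f_\eps(u_\eps)$. By It\^o's formula,
\begin{gather*}
dE_\eps(u)=\big(L\,DE_\eps(u)\langle f\rangle+\tfrac12Q(u)\big)\,dt+DE_\eps(u)\langle Xu\rangle\,dB_t,\\
Q(u):=DE_\eps(u)\langle X^2u\rangle+D^2E_\eps(u)\langle Xu,Xu\rangle .
\end{gather*}
First, $DE_\eps(u)\langle f\rangle=-\int_D|f|^2\,dx+\int_{\partial D}(\partial_\nnu u,f)\,ds$. The boundary term vanishes in the Neumann case. It also vanishes in the Dirichlet case: near $\partial D$ we have $\F=0$, so that $\partial_tu=Lf$ up to the boundary, and hence $f=0$ on $\partial D$. Thus $DE_\eps(u)\langle f\rangle\leqslant0$.

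To bound $Q(u)$, let $(\Phi_s)_{s\in\R}$ be the flow of $\F$ on $\overline D$. For $u\in C^3(\overline D)$, the curve $s\mapsto u\circ\Phi_s$ is of class $C^2$ in $H^1$, with derivatives $(Xu)\circ\Phi_s$ and $(X^2u)\circ\Phi_s$. By the chain rule,
\[
Q(u)=\frac{d^2}{ds^2}\Big|_{s=0}E_\eps(u\circ\Phi_s).
\]
With $M_s:=\nabla\Phi_{-s}$, the substitution $y=\Phi_s(x)$ gives
\[
E_\eps(u\circ\Phi_s)=\int_D\Big(\frac12|\nabla u\,M_s^{-1}|^2+\frac1{4\eps^2}(1-|u|^2)^2\Big)\det M_s\,dy .
\]
On the right, only $M_s$ depends on $s$. Since $\partial_sM_s=-\nabla\F(\Phi_{-s})M_s$ and $M_0=I$, its first two $s$-derivatives at $s=0$ are bounded in terms of $\|\F\|_{C^2}$. Therefore $|Q(u)|\leqslant2KE_\eps(u)$.

It follows that $0\leqslant e^{-Kt}E_\eps(u(t))\leqslant Y_t$, where
\[
Y_t:=E_\eps(u_\eps^0)+\int_0^te^{-Ks}DE_\eps(u)\langle Xu\rangle\,dB_s .
\]
As a nonnegative local martingale, $Y$ satisfies $\E[Y_t]\leqslant Y_0$. We conclude with \eqref{initial}.
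\end{proof}

\section{The Jacobian on discs}\label{sec:jacobian}

This section is deterministic. We fix $\eps\in(0,1)$ and $u\in C^2(\overline D;\C)$, extend $J(u)$ by zero to $\R^2$, and set
\[
\gamma_r(x):=\frac1\pi\int_{B(x,r)}J(u)\,dy .
\]
Our aim is the following pair of estimates. The first says that the Jacobian is almost quantized, and the second that it is almost dominated by the energy.

\begin{proposition}\label{jacobian}
For $r\geqslant\eps$, we have
\begin{equation}\label{quantized}
\int_{D_r}\dist(\gamma_r,\Z)\,dx\leqslant20\pi r\eps\,E_\eps(u).
\end{equation}
For each $\alpha\in(0,1]$, there is a bounded function $\eta_\alpha$ on $(0,1)$, independent of $u$ and with $\eta_\alpha(\eps)\to0$ as $\eps\to0$, such that for all $\phi\in C_0^{0,\alpha}$
\begin{equation}\label{dominated}
\Big|\int_D\phi\,J(u)\,dx\Big|\leqslant\int_D|\phi|\,\mu_\eps(u)\,dx+\eta_\alpha(\eps)\,\|\phi\|_{C^{0,\alpha}}\,\cE_\eps(u).
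\end{equation}
\end{proposition}

\subsection{Circulations}
For a vector field $j$, let $w_r[j](x):=\frac1{2\pi}\int_{S(x,r)}j\cdot\tau\,ds$.

\begin{lemma}\label{Plancherel}
If $j:\R^2\to\R^2$ is a bounded Borel field with compact support, then
\[
\int_0^\infty\!\!\int_{\R^2}w_r[j]^2\,dx\,\frac{dr}{r^3}\leqslant\frac12\int_{\R^2}|j|^2\,dx .
\]
\end{lemma}

\begin{proof}
We use the Fourier transform $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$ and write $\hat\one_1(\xi)=\chi(|\xi|)$. Plancherel's identity for $\one_1$ says that $\int_0^\infty\chi(s)^2s\,ds=2\pi^2$. By Stokes' theorem, $2\pi w_r[j]=\one_r*\curl j$; this holds for smooth $j$, and by approximation in $L^1$ it holds as distributions in general. Hence
\[
|\widehat{w_r[j]}(\xi)|\leqslant\frac{r^2}{2\pi}\,|\chi(r|\xi|)|\,|\xi|\,|\hat j(\xi)| ,
\]
and the substitution $s=r|\xi|$ yields
\[
\int_0^\infty|\widehat{w_r[j]}(\xi)|^2\,\frac{dr}{r^3}\leqslant\frac{|\hat j(\xi)|^2}{4\pi^2}\int_0^\infty\chi(s)^2s\,ds=\frac12|\hat j(\xi)|^2 .
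\]
We integrate in $\xi$ and apply Plancherel's identity again.
\end{proof}

We shall apply the lemma to the truncated current
\[
j:=\frac{(iu,\nabla u)}{\max\{1,|u|\}},\qquad\text{which satisfies}\qquad\frac12|j|^2\leqslant e_\eps(u).
\]
The errors are measured by $m_r(x):=\eps\int_{S(x,r)}e_\eps(u)\,ds$. By Fubini's theorem,
\begin{equation}\label{Fubini}
\int_{U_r}m_r\,dx\leqslant2\pi r\eps\int_Ue_\eps(u)\,dx\qquad\text{for open }U\subset D .
\end{equation}

\begin{lemma}\label{circle}
Let $r\geqslant\eps$. At every point of $D_r$, we have
\[
\dist(\gamma_r,\Z)\leqslant10\,m_r\qquad\text{and}\qquad|\gamma_r|\leqslant w_r[j]^2+12\,m_r .
\]
\end{lemma}

\begin{proof}
We drop $x$ and $r$ from the notation. The identity $\curl(iu,\nabla u)=2J(u)$ and Young's inequality give, respectively,
\begin{equation}\label{Young}
\gamma=\frac1{2\pi}\int_S(iu,\partial_\tau u)\,ds\qquad\text{and}\qquad\int_S\big|1-|u|^2\big|\,|\nabla u|\,ds\leqslant2m .
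\end{equation}
Suppose that $|u|\geqslant1/2$ on $S$. Then the winding number $\frac1{2\pi}\int_S|u|^{-2}(iu,\partial_\tau u)\,ds$ is an integer, and by \eqref{Young} it differs from $\gamma$ by at most $m$. Otherwise, there are two possibilities. If $|u|\leqslant3/4$ on all of $S$, the potential term gives $m\geqslant\frac{\pi r}{2\eps}(\frac7{16})^2$. If not, $|u|$ runs through $[\frac12,\frac34]$ along an arc of $S$, and \eqref{Young} gives $2m\geqslant\frac7{16}\cdot\frac14$. Either way $m\geqslant1/20$, so that $\dist(\gamma,\Z)\leqslant1/2\leqslant10m$. This proves the first claim.

Next, $|j-(iu,\nabla u)|\leqslant(|u|-1)_+|\nabla u|$. So $w:=w_r[j](x)$ satisfies $|w-\gamma|\leqslant m$, again by \eqref{Young}. Every real number $w$ satisfies $|w|\leqslant w^2+\dist(w,\Z)$: this is clear for $|w|\geqslant1$, and for $|w|<1$ we have $|w|(1-|w|)\leqslant\min\{|w|,1-|w|\}$. Consequently, $|\gamma|\leqslant|w|+m\leqslant w^2+12m$.
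\end{proof}

\subsection{Averaging over the radius}

\begin{proof}[Proof of Proposition~\ref{jacobian}]
Estimate \eqref{quantized} follows from Lemma~\ref{circle} and \eqref{Fubini}.

We turn to \eqref{dominated}. Let $\eps\leqslant r_0<r_1$, and let $U\subset D$ be open. On $U_r$, the circulation $w_r[j]$ is unchanged if we replace $j$ by zero outside $U$. The two lemmas and \eqref{Fubini} therefore give
\begin{equation}\label{key}
\int_{r_0}^{r_1}\!\!\int_{U_r}\frac{|\gamma_r|}{r^2}\,dx\,\frac{dr}r\leqslant\Big(1+\frac{24\pi\eps}{r_0}\Big)\int_Ue_\eps(u)\,dx .
\end{equation}
We extend $\phi$ by zero and put $h:=[\phi]_\alpha r_1^\alpha$. For $s>0$, the set $U=\{|\phi|>s\}$ is an open subset of $D$, and $U_r\supset\{|\phi|>s+h\}$ whenever $r\leqslant r_1$. Integrating \eqref{key} over $s\in(0,\infty)$, we obtain
\begin{equation}\label{weighted}
\int_{r_0}^{r_1}\!\!\int_{\R^2}(|\phi|-h)_+\frac{|\gamma_r|}{r^2}\,dx\,\frac{dr}r\leqslant\Big(1+\frac{24\pi\eps}{r_0}\Big)\int_D|\phi|\,e_\eps(u)\,dx .
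\end{equation}

The function $\gamma_r/r^2$ is the convolution of $J(u)$ with the probability density $\one_r/(\pi r^2)$. For $r\leqslant r_1$, convolution with this density changes $\phi$ by at most $h$. Since $|J(u)|\leqslant e_\eps(u)$, both $J(u)$ and $\gamma_r/r^2$ have $L^1$-norm at most $E_\eps(u)$. Thus
\[
\Big|\int_D\phi\,J(u)\,dx\Big|\leqslant\Big|\int_{\R^2}\phi\,\frac{\gamma_r}{r^2}\,dx\Big|+hE_\eps(u)\leqslant\int_{\R^2}(|\phi|-h)_+\frac{|\gamma_r|}{r^2}\,dx+2hE_\eps(u).
\]
We average over $r\in[r_0,r_1]$ with respect to $dr/r$ and use \eqref{weighted}:
\[
\Big|\int_D\phi\,J(u)\,dx\Big|\leqslant\frac{1+24\pi\eps/r_0}{\log(r_1/r_0)}\int_D|\phi|\,e_\eps(u)\,dx+2r_1^\alpha[\phi]_\alpha E_\eps(u).
\]
For $\eps$ below a threshold $\eps_\alpha>0$, we may take $r_0=\eps L$ and $r_1=L^{-2/\alpha}$. The right-hand side becomes
\[
\frac{L+24\pi}{L-(1+2/\alpha)\log L}\int_D|\phi|\,\mu_\eps(u)\,dx+\frac2L[\phi]_\alpha\,\cE_\eps(u),
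\]
which proves \eqref{dominated} with $\eta_\alpha(\eps)=O(L^{-1}\log L)$. For $\eps\geqslant\eps_\alpha$, the bound $|J(u)|\leqslant L\mu_\eps(u)$ gives \eqref{dominated} with $\eta_\alpha(\eps)=\log(1/\eps_\alpha)$.
\end{proof}

\section{Tightness and the structure of the vortices}\label{sec:vortices}

It remains to take expectations in Proposition~\ref{jacobian}.

\begin{proof}[Proof of Theorem~\ref{tightness}]
By \eqref{dominated} with exponent $\alpha/2$, the norms of $J(u_\eps(t))$ and $\mu_\eps(u_\eps(t))$ in $(C_0^{0,\alpha/2})^*$ are at most $C_\alpha\cE_\eps(u_\eps(t))$, with $C_\alpha$ independent of $\eps$. By \eqref{moment} and Markov's inequality, both lie in the ball of radius $R$ of that space with probability at least $1-C_\alpha C_0e^{Kt}/R$. The inclusion $C_0^{0,\alpha}\subset C_0^{0,\alpha/2}$ is compact by the Arzel\`a-Ascoli theorem, and hence so is its adjoint. The image of the ball in $(C_0^{0,\alpha})^*$ is therefore relatively compact.
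\end{proof}

To recognize sums of delta measures, we use an elementary fact.

\begin{lemma}\label{atoms}
Let $\nu$ be a finite signed measure on $D$. Suppose that for each $r\in\{1,\frac12,\frac13,\dots\}$, we have $\nu(B(x,r))\in\pi\Z$ for almost every $x\in D_r$. Then $\nu=\pi\sum_{k=1}^Nd_k\delta_{a_k}$ with $N$ finite and $d_k\in\Z$.
\end{lemma}

\begin{proof}
Every $a\in D$ lies in arbitrarily small discs whose measure belongs to $\pi\Z$. By dominated convergence, $\nu(\{a\})\in\pi\Z$. In particular, $\nu$ has finitely many atoms. Subtracting them leaves a measure $\nu'$ without atoms that satisfies the same hypothesis. By compactness of $\overline D$, we have $\sup_x|\nu'|(B(x,r)\cap D)<\pi$ for small $r$. For such $r$ in our sequence, $\one_r*\nu'=0$ almost everywhere in $D_r$. We divide by $\pi r^2$ and let $r\to0$ to find $\nu'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
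Let $J_n:=J(u_{\eps_n}(t))$ and $\mu_n:=\mu_{\eps_n}(u_{\eps_n}(t))$. For each continuous function $G\geqslant0$ on $W^{-1,q}\times W^{-1,q}$, convergence in law implies
\begin{equation}\label{Fatou}
\tilde\E[G(\tilde J,\tilde\mu)]\leqslant\liminf_{n\to\infty}\E[G(J_n,\mu_n)].
\end{equation}
We make three choices of $G$.

First, let $0\leqslant\phi\in C_c^\infty(D)$ and $G(J,\mu)=(|\langle J,\phi\rangle|-\langle\mu,\phi\rangle)_+$. The right-hand side of \eqref{Fatou} is zero by \eqref{dominated} and \eqref{moment}. So $|\langle\tilde J,\phi\rangle|\leqslant\langle\tilde\mu,\phi\rangle$ almost surely. The set of such $\phi$ is separable in the $W^{1,p}$-norm, so the exceptional null set can be chosen independently of $\phi$. Outside this set, $\tilde\mu+\tilde J$ and $\tilde\mu-\tilde J$ are nonnegative distributions, hence Radon measures on $D$, and $|\tilde J|\leqslant\tilde\mu$.

Second, let $G(J,\mu)=|\langle\mu,\phi_l\rangle|$, where $0\leqslant\phi_l\in C_c^\infty(D)$ increase to $1$ on $D$. By \eqref{Fatou}, monotone convergence and \eqref{moment},
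\begin{equation}\label{mass}
\tilde\E[\tilde\mu(D)]\leqslant\liminf_{n\to\infty}\E[\cE_{\eps_n}(u_{\eps_n}(t))]\leqslant C_0e^{Kt}.
\end{equation}
Thus $\tilde\mu$ and $\tilde J$ are almost surely finite measures, and (ii) is proved.

Third, fix $r>0$. For $\psi\in C_c^\infty(D_r)$, we have $\one_r*\psi\in C_c^\infty(D)$ and $\|\nabla(\one_r*\psi)\|_{L^p}\leqslant2\pi r\|\psi\|_{L^p}$, because $\nabla\one_r$ is a measure of mass $2\pi r$. So $\psi\mapsto\one_r*\psi$ extends to a bounded operator from $L^p(D_r)$ to $W_0^{1,p}(D)$. Its adjoint $T_r:W^{-1,q}\to L^q(D_r)$ maps a finite measure $\nu$ to the function $x\mapsto\nu(B(x,r))$, by Fubini's theorem. Hence
\[
G(J,\mu)=\int_{D_r}\dist(T_rJ,\pi\Z)\,dx
\]
is continuous. As soon as $\eps_n\leqslant r$, the estimates \eqref{quantized} and \eqref{moment} give
\[
\E[G(J_n,\mu_n)]\leqslant20\pi^2r\,C_0e^{Kt}\,\eps_n\log(1/\eps_n),
\]
which tends to zero. By \eqref{Fatou}, almost surely $\tilde J(B(x,r))\in\pi\Z$ for almost every $x\in D_r$. We use this for $r=1,\frac12,\frac13,\dots$, and Lemma~\ref{atoms} yields (i).

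Finally, $\pi\sum_k|d_k|=|\tilde J|(D)\leqslant\tilde\mu(D)$, so (iii) follows from \eqref{mass}.
\end{proof}

\begin{remark}\label{rem:Skorokhod}
The statement in \cite{CM} starts from the separate convergence in law of $(J_n)$ and $(\mu_n)$. The pairs are then tight, so a subsequence converges jointly, and the marginals of its limit are the given limit laws. Theorem~\ref{structure} applies to every such joint limit, in particular to the almost sure limit of a joint Skorokhod representation, which is what the proof in \cite{CM} uses. Assertion (i) and the bound
\[
\tilde\E\Big[\pi\sum_k|d_k|\Big]\leqslant\sup_n\E[\cE_{\eps_n}(u_{\eps_n}(t))]\leqslant C_0e^{Kt}
\]
depend only on the law of $\tilde J$, so they hold for any representation. Assertion (ii) necessarily refers to the joint law.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABO} G.~Alberti, S.~Baldo, G.~Orlandi, \emph{Variational convergence for functionals of Ginzburg-Landau type}, Indiana Univ. Math. J. 54 (2005), 1411--1472.

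\bibitem{AP} R.~Alicandro, M.~Ponsiglione, \emph{Ginzburg-Landau functionals and renormalized energy: a revised $\Gamma$-convergence approach}, J. Funct. Anal. 266 (2014), 4890--4907.

\bibitem{CM} O.~Chugreeva, C.~Melcher, \emph{Vortices in a stochastic parabolic Ginzburg-Landau equation}, arXiv:1601.01926.

\bibitem{CGM} S.~Conti, A.~Garroni, S.~M\"uller, \emph{Singular kernels, multiscale decomposition of microstructure, and dislocation models}, Arch. Ration. Mech. Anal. 199 (2011), 779--819; arXiv:1003.1917.

\bibitem{DZ} G.~Da~Prato, J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{FdL} C.~Fefferman, R.~de~la~Llave, \emph{Relativistic stability of matter I}, Rev. Mat. Iberoamericana 2 (1986), 119--213.

\bibitem{HS} C.~Hainzl, R.~Seiringer, \emph{General decomposition of radial functions on $\R^n$ and applications to $N$-body quantum systems}, Lett. Math. Phys. 61 (2002), 75--84; arXiv:math-ph/0107011.

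\bibitem{Jerrard} R.~L.~Jerrard, \emph{Lower bounds for generalized Ginzburg-Landau functionals}, SIAM J. Math. Anal. 30 (1999), 721--746.

\bibitem{JS} R.~L.~Jerrard, H.~M.~Soner, \emph{The Jacobian and the Ginzburg-Landau energy}, Calc. Var. Partial Differential Equations 14 (2002), 151--191.

\bibitem{Le} N.~Q.~Le, \emph{On the second inner variations of Allen-Cahn type energies and applications to local minimizers}, J. Math. Pures Appl. 103 (2015), 1317--1345; arXiv:1408.6481.

\bibitem{RW} M.~R\"oger, H.~Weber, \emph{Tightness for a stochastic Allen-Cahn equation}, Stoch. Partial Differ. Equ. Anal. Comput. 1 (2013), 175--203; arXiv:0911.5706.

\bibitem{Sandier} E.~Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998), 379--403.

\bibitem{SS} E.~Sandier, S.~Serfaty, \emph{Vortices in the Magnetic Ginzburg-Landau Model}, Birkh\"auser, 2007.

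\end{thebibliography}

\end{document}
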